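\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{stmaryrd}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\setlist[enumerate]{label=\textup{(\roman*)}}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\setminus}{\smallsetminus}
\newcommand{\llb}{\llbracket}
\newcommand{\rrb}{\rrbracket}
\newcommand{\evid}[1]{\textsf{#1}}
\newcommand{\PP}[1]{\mathcal P_{\mathrm{fin},1}(#1)}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\step}[1]{\smallskip\textsc{#1:}}

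\begin{document}

\title{Twists and the isomorphism problem for reduced power monoids of arbitrary monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The finite subsets of a monoid $H$ that contain the identity form a monoid $\mathcal P_{\mathrm{fin},1}(H)$ under setwise multiplication. The problem of recovering $H$ from it has been solved for groups and for cancellative commutative monoids.

We consider arbitrary monoids. We prove that, if $\mathcal P_{\mathrm{fin},1}(H)$ and $\mathcal P_{\mathrm{fin},1}(K)$ are isomorphic, then $K$ is a twist of $H$: one changes the positive cones of certain valuation submonoids, adjusts their action on the other elements, and alters products $xy$ that fall in $\{1,x,y\}$. Conversely, every twist gives rise to an isomorphism, provided that these submonoids act centrally on their two-element orbits; the proviso cannot be omitted. We also answer a question of Tringali and Yan by showing that an isomorphism of reduced power monoids need not preserve cardinalities.
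\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a monoid. Its non-empty subsets form a monoid $\mathcal P(H)$ under the operation $XY=\{xy: x\in X,\ y\in Y\}$, and the finite subsets containing the identity form a submonoid $\PP H$, the \evid{reduced finitary power monoid} of Fan and Tringali \cite{FT}. We refer to \cite{Survey} for a survey.

The question of what a power construction remembers goes back to Tamura and Shafer \cite{TS}. For the semigroup of all non-empty subsets, the answer has recently become clear: Damele and Loi \cite{DL} showed that it determines every monoid, while Li, Tringali, and Wang \cite{LTW} showed that it does not determine every finite semigroup. The reduced finitary version, which grew out of a conjecture of Bienvenu and Geroldinger \cite{BG}, is posed for classes of monoids in \cite[Question 1.2]{TY3}. It comes down to the following.

\begin{question}\label{q:main}
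How are two monoids $H$ and $K$ related if $\PP H$ is isomorphic to $\PP K$?
\end{question}

Tringali and Yan proved that $H\cong K$ when both are Puiseux monoids \cite{TY1} or torsion groups \cite{TY3}, and the latter result has been extended to all groups in \cite{PJL}. Rago \cite{R1} found that reduced valuation monoids with the same group of fractions cannot be told apart, and he went on to settle the case of cancellative commutative monoids \cite{R2}. All these results require cancellativity. For arbitrary monoids, the basic known fact is \cite[Corollary 3.3]{TY3}: every isomorphism $f\colon \PP H\to\PP K$ has a \evid{pullback}, that is, a bijection $g\colon H\to K$ with $f(\{1,x\})=\{1,g(x)\}$ for all $x\in H$.

In the present work, we describe the pullback without any hypothesis on $H$ or $K$. An identity-preserving bijection $g$ allows us to regard $H$ and $K$ as two monoids on the same set and with the same identity. We then write $xy$ for the product in $H$ and $x*y$ for the product in $K$. A product of $x$ and $y$ is \evid{proper} if it is not in $\{1,x,y\}$, and the two operations \evid{agree weakly} at $(x,y)$ if
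\[
\{1,x,y,xy\}=\{1,x,y,x*y\}.
\]
If this holds everywhere, we call $g$ a \evid{weak isomorphism}. A \evid{reduced valuation monoid} with group $G$ is a submonoid $V$ of an abelian group $G$ such that $V\cup V^{-1}=G$ and $V\cap V^{-1}=\{1\}$.

\begin{definition}\label{def:twist}
A \evid{block} is a pair $(V,M)$ of disjoint subsets of $H$ with the following properties.
\begin{enumerate}[label=\textup{(B\arabic*)}]
\item $V$ is a non-trivial submonoid of both $H$ and $K$. In $H$, it is a reduced valuation monoid with group $G$. There is an injective homomorphism $\iota\colon (V,*)\to G$ with $\iota(v)\in\{v,v^{-1}\}$ for all $v\in V$.
\item There is an action $\bullet$ of $G$ on the (possibly empty) set $M$, with no orbit of size one, such that
\[
vy=yv=v\bullet y\quad\text{and}\quad v*y=y*v=\iota(v)\bullet y,\qquad\text{for all } v\in V,\ y\in M.
\]
\item In each of $H$ and $K$, a proper product that lies in $V$ has both factors in $V$. Moreover, if $y\notin V\cup M$, then either $|Vy|\le 2$, or $vy=v$ for all $v\in V\setminus\{1\}$; and the same holds on the other side.
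\end{enumerate}
The bijection $g$ is a \evid{twist} if there is a family of blocks $(V_i,M_i)$, with $V_i\cap V_j=\{1\}$ for $i\ne j$, such that the operations agree weakly at every pair, except possibly those with one entry in some $V_i$ and the other in $V_i\cup M_i$. The twist is \evid{tame} if the family can be chosen so that no $v\in V_i$ and $y\notin V_i\cup M_i$ satisfy $v^2y=y\ne vy$ or $yv^2=y\ne yv$.
\end{definition}

Our main result (Theorem \ref{thm:main}) is that \emph{every pullback is a twist, and every tame twist is a pullback}. In particular, $\PP H\cong\PP K$ is equivalent to the existence of a twist whenever the elements of infinite order in $H$ commute with the elements on which they act as involutions (Corollary \ref{cor:iff}). This covers all cancellative, all commutative, all $\mathcal J$-trivial, and all torsion monoids $H$, with $K$ arbitrary. We do not decide which non-tame twists are pullbacks; Example \ref{exa:wild} shows that some are not. Finally, Example \ref{exa:size} gives a negative answer to the question, raised in \cite[Sect.~3]{TY3}, of whether all isomorphisms preserve cardinalities.

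The main new tool is Proposition \ref{prop:transport}, which attaches to $f$ a compatible system of bijections between \emph{points}. Several ideas come from earlier work. Reversed elements and their link with valuation monoids are due to Rago \cite{R2}, as is the use of high powers of an element of infinite order to recover the size of a set (see also \cite{BT}). The study of $xy$ through the sets $\gen x\gen y$ and the tails of $\gen x$ is borrowed from \cite{DL}, where infinite sets are available.

\subsection*{Generalities.}
We set $[x]:=\{1,x\}$ and $\gen x:=\{x^n:n\in\mathbb N\}$, where $0\in\mathbb N$. We write $\llb a,b\rrb$ for a discrete interval, and we often drop the braces around a singleton. The identity of a subgroup of $H$ may be any idempotent. A (left) \evid{$x$-cycle} is a finite set that is permuted cyclically by $u\mapsto xu$. If $x$ is torsion, then $\gen x$ contains exactly one $x$-cycle; it is a cyclic group, and its size is the \evid{period} of $x$. The unknown in an equation such as $PAQ=B$ ranges over the reduced finitary power monoid. Since $A\subseteq PAQ$, there are finitely many solutions.

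In Sects.~\ref{sec:prelim}--\ref{sec:remaining}, we fix an isomorphism $f\colon\PP H\to\PP K$ and identify $H$ with $K$ through its pullback, so that $f([x])=[x]$ for all $x$. Any statement remains true if $H$ and $K$ are interchanged (``by symmetry''), or if both are replaced by their opposites (``dually'').

\section{Preliminaries on cyclic submonoids}\label{sec:prelim}

We begin with a counting principle, which will make up for the fact that $f$ need not preserve inclusion.

\begin{lemma}\label{lem:compare}
Let $P,Q\in\PP H$ and $u,v\in H$. If $PuQ\subseteq P[v]Q$ and $f(P)*v*f(Q)\subseteq f(P)*[u]*f(Q)$, then $P[u]Q=P[v]Q$.
\end{lemma}

\begin{proof}
Suppose not, and let $\mathcal S_t$ be the set of solutions $A$ of $PAQ=P[t]Q$. No member of $\mathcal S_u$ contains $v$, so $A\mapsto A\cup v$ is an injection $\mathcal S_u\to\mathcal S_v$. Likewise, adjoining $u$ is an injection from the image of $\mathcal S_v$ under $f$ to that of $\mathcal S_u$. By finiteness, both maps are onto. Since $[v]\in\mathcal S_v$ and $[u]\in\mathcal S_u$, we get $\{1\}\in\mathcal S_u\cap\mathcal S_v$, a contradiction.
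\end{proof}

\begin{lemma}\label{lem:cyclic}
Let $x\in H$.
\begin{enumerate}
\item The set $\gen x$ is the same in $H$ and $K$. So are the finite submonoids, and $f$ fixes each of them.
\item If $x$ has infinite order, then its powers in $H$ and $K$ coincide, and $f$ acts on $\PP{\gen x}$ either as the identity or as the reflection $\{x^i:i\in I\}\mapsto\{x^{\max I-i}:i\in I\}$.
\item The $x$-cycles of length at least $2$ that are disjoint from $\gen x$ are the same sets in $H$ and $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $A\subseteq\gen x$ if and only if $A[x]^n=[x]^k$ for some $n$ and $k$. The finite submonoids $E$ are the idempotents of $\PP H$, and $u\in E$ if and only if $[u]E=E$. This proves (i). By \cite[Theorem 3.2]{TY2}, the identity and the reflection are the only automorphisms of the reduced finitary power monoid of $(\mathbb N,+)$. Both fix the two-element sets, and (ii) follows. Lastly, distinct $u,v\notin\gen x$ lie on a common $x$-cycle if and only if $[x]^m[u]=[x]^m[v]$ for some $m$.
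\end{proof}

We say that $x$ is \evid{reversed} if it has infinite order and $f$ acts on $\PP{\gen x}$ as the reflection. Positive powers of a reversed element are reversed.

\begin{lemma}\label{lem:group}
Let $x$ and $u$ be torsion elements of a subgroup of $H$, in which $x$ has order $n\ge3$. Then $x$ generates the same group, with the same multiplication, in $H$ and $K$, and $x^i*u=x^iu$ for all $i$.
\end{lemma}

\begin{proof}
Let $e$ be the identity of the subgroup. We first check that $x$ and $u$ generate groups with identity $e$ in $K$. In $K$, the monoid $\gen x$ has two distinct generators, so it is a cyclic group of order at least $3$, possibly with an identity adjoined. Suppose that $e\ne1$ and that $\gen x$ is a group in $K$. It has order $n+1$, with $e$ as its involution, so $[e]*[x]^{n-2}=\gen x$. This is absurd, as $x^{n-1}\notin[e][x]^{n-2}$. By symmetry, an identity is adjoined in both monoids or in neither. In the first case, $[e]$ is recognized as the least non-trivial submonoid of $\gen x$. This settles $x$, and also $u$ unless $u$ has order $2$. In that case, $\{x,ux\}$ is a $u$-cycle disjoint from $\gen u=\{1,e,u\}$, so $u$ has period $2$ in $K$, as required.

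Let $\Gamma$ and $\Gamma'$ be the groups generated by $x$ and $u$ in $H$ and $K$. On the sets $A$ with $[e]A=A$, consider the equivalence generated by the relations $\gen xA=\gen xB$ and $\gen uA=\gen uB$. The class of $[e]$ consists of the finite sets $1\cup S$ with $e\in S\subseteq\Gamma$, because the elements of $S$ can be shortened one letter at a time. The same holds in $K$. Hence $f$ induces an isomorphism $\PP\Gamma\to\PP{\Gamma'}$, whose pullback is the identity since $f([e][t])=[e]*[t]$. By \cite[Proposition 4.7]{TY3}, a pullback between cancellative monoids preserves products of torsion elements.
\end{proof}

We call $x$ \evid{exceptional} if $|\gen x|\le3$ and $x$ has period $1$ in one monoid and period $2$ in the other.

\begin{lemma}\label{lem:powers}
If $x$ is not exceptional, then $x^{*k}=x^k$ for all $k$, where $x^{*k}$ is the $k$th power in $K$.
\end{lemma}

\begin{proof}
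We may assume that $E=\gen x$ has finite size $n$. Let $C$ and $C'$ be its cycles in $H$ and $K$, and put $m=n-|C|$. For $2\le k\le m$, the set $E_k=E\setminus\{x,\dots,x^{k-1}\}$ is a submonoid, and $[x]^{k-2}E_k\ne E$. So, in $K$, the complement of $E_k$ contains $k-1$ consecutive powers $x^{*i}$ with $i<n$. As it has size $k-1$ and contains $x$, it equals $\{x,\dots,x^{*(k-1)}\}$. Thus $x^{*j}=x^j$ for $j<m$.

If $|C|=|C'|\le2$, we are done, since the identity $e$ of $C$ is recognized from the submonoids. If $|C|=1$, $|C'|=2$, and $n\ge4$, then $[x][x^{n-2}]=[x][x^{n-1}]$ holds in $K$ and fails in $H$. By symmetry and Lemma \ref{lem:group}, we are left with the case where $C$ and $C'$ are the same group, of order at least $3$.

It suffices to show that $u*e=ue$ for $u=x^j$, by descending induction on $j\ge1$. This is clear for $u\in C$, so let $u\notin C$. Both $ue$ and $u*e$ generate $\gen u\cap C$, and we may assume that this group has order $d\ge3$. Let $k\in\{2,3\}$ with $k<d$, so that $2k\le d+2\le|\gen u|$, and write $u^k=u^{*i}$ with $i<|\gen u|$. From $[u^k][u]^{k-1}=[u]^{2k-1}$ we obtain
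\[
\{u^{*i},\dots,u^{*(i+k-1)}\}=\{u^{*k},\dots,u^{*(2k-1)}\}.
\]
If $i\ne k$, this set is a $u$-cycle of length $k$ in $K$, contrary to $k<d$. So $u^{*k}=u^k$, and $(u*e)^k=(ue)^k$ by induction. Taking $k=2$ if $d=3$, and both values of $k$ otherwise, we get $u*e=ue$.
\end{proof}

\section{The transport of stable classes}\label{sec:stable}

In this section, $x$ is a fixed element of infinite order. An element $u$ is \evid{free} if $u,xu,x^2u,\dots$ are pairwise distinct. We write $u\sim v$ if $x^nu=x^nv$ for some $n$. The class $\bar u$ of a free element is a \evid{stable class}, and $\bar A$ denotes the set of stable classes of the free elements of $A$. If $u$ is not free, then neither is $uy$. For $p=\bar u$, we put $pB=\ov{uB}$ and $py=\ov{uy}$, the latter being undefined if $uy$ is not free. We use the same notation in $K$.

\begin{proposition}\label{prop:transport}
There are bijections $\phi_A\colon\bar A\to\ov{f(A)}$, one for each $A\in\PP H$, such that
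\begin{equation}\label{eq:transport}
\phi_{AB}(pB)=\phi_A(p)*f(B),\qquad\text{for all } p\in\bar A \text{ and } B\in\PP H.
\end{equation}
\end{proposition}

\begin{proof}
Let $A^\circ$ be the set of free elements of $A$, and put $a=x^{n!}$. For $n$ large, the sets $a^iA^\circ$ are pairwise disjoint, each of them with $i\ge1$ is in natural bijection with $\bar A$, and $a^2u=au$ for $u\in A\setminus A^\circ$. The same holds for $f(A)$ in $K$. The free part of a solution $D$ of $[a]^3D=[a]^6A$ then has the form
\[
A^\circ\cup aS\cup a^2T\cup a^3A^\circ,\qquad S,T\subseteq\bar A,
\]
and all pairs $(S,T)$ occur. Multiply $D$ on the left by $\{1,a^2,a^3,a^4\}$, by $\{1,a,a^2,a^4\}$, or by $[a]$. In each case, the non-free part of the product is $[a](A\setminus A^\circ)$. Two solutions give the same product if and only if they have the same $S$, the same $T$, or the same $S\cup T$, respectively.

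Now, $f$ fixes the third multiplier and fixes or interchanges the first two. It therefore induces bijections $\Phi_1,\Phi_2,\Phi_3$ from the subsets of $\bar A$ to those of $\ov{f(A)}$, with $\Phi_3(S\cup T)=\Phi_1(S)\cup\Phi_2(T)$. The surjectivity of $\Phi_3$ forces $\Phi_1(\emptyset)=\Phi_2(\emptyset)=\emptyset$. So the three maps coincide and preserve unions, and hence come from a bijection $\phi_A^{(n)}\colon\bar A\to\ov{f(A)}$.

If $n$ is also large for $AB$, then $DB$ solves the equation for $AB$, with associated pair $(SB,TB)$. This gives Eq.~\eqref{eq:transport} for the maps $\phi^{(n)}$. To finish, let $\phi_A$ be the limit of $\phi_A^{(n)}$ along a fixed non-principal ultrafilter on $\mathbb N$.
\end{proof}

Call $u$ \evid{null} if $\ov{[u]}=\{\bar1\}$, that is, if $u$ is not free or $u\sim1$. By the proposition, the set $L_x$ of non-null elements is the same in $H$ and $K$. Call a stable class $p$ \evid{generic} if $|pB|=|\bar B|$ for all $B\in\PP H$. The classes $\ov{x^k}$ are generic, and by Eq.~\eqref{eq:transport}, $p$ is generic if and only if $\phi_A(p)$ is. If $o$ is generic in $K$, then testing on $[u]$, $[v]$, and $\{1,u,v\}$ shows that
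\begin{equation}\label{eq:generic}
o*[u]=o*[v]\quad\text{if and only if}\quad\ov{[u]}=\ov{[v]}\text{ in }K.
\end{equation}

We say that $y$ \evid{turns} $p$ if $y$ is reversed and the orbit $p\gen y$ is either infinite or a cycle of length at least $3$. A statement holds for \evid{large} $A$ if it holds whenever $A$ contains a suitable finite set. Note that, if $A$ is large, then so is $AB$.

\begin{lemma}\label{lem:local}
Let $p\ne q$ be stable classes, $y\in H$, and $A$ large.
\begin{enumerate}
\item If $y$ does not turn $p$, then $\phi_A(p[y])=\phi_A(p)*[y]$.
\item If $y$ turns $p$, then $\phi_A(py)*y=\phi_A(p)=\phi_{A[y]}(py)$ and $\phi_{A[y]}(p)=\phi_A(p)*y$.
\item If $\phi_A(p)*y=\phi_A(q)$, then $q=py$ in case (i), and $p=qy$ in case (ii).
\end{enumerate}
\end{lemma}

\begin{proof}
Put $p_i=py^i$ and $q_i=\phi_A(p_i)$, where $i\le9$ if the orbit is infinite. By Eq.~\eqref{eq:transport} with $B=[y]^k$, the orbits $p\gen y$ and $q_0*\gen y$ have the same size. If they are finite, we also see that $q_j\in q_i*\gen y$ if and only if $p_j\in p_i\gen y$. Then $\phi_A$ maps one orbit onto the other, and matches their cycles of length at least $2$.

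\step{Case 1} \emph{The orbit is infinite or a cycle of length at least $3$.} The points $q_i*y$ are distinct for distinct $q_i$; in the infinite case, this is because $|\{p_i,p_j\}[y^k]|=4$ for large $k$. Since $q_i*[y]$ meets $q_{i+1}*[y]$, either $q_{i+1}=q_i*y$ for all $i$, or $q_i=q_{i+1}*y$ for all $i$. Call $A$ positive or negative accordingly. From
\[
\phi_{A[y]}(\{p_i,p_{i+1}\})=\{q_i,q_i*y\}
\]
we get $\phi_{A[y]}(p_i)=q_i$ if $A$ is positive, and $\phi_{A[y]}(p_i)=q_i*y$ if it is negative. So $A[y]$ has the same sign as $A$, and $\phi_{A[y]}$ determines $q_0,\dots,q_3$.

If $y$ is torsion, the sets $A[y]^k$ stabilize, and so $A$ is positive. Otherwise, let $P=\{1,y,y^3\}$. As $AP[y]=A[y]^3[y]$, the maps $\phi_{AP}$ and $\phi_{A[y]^3}$ agree on $pP$. Therefore $q_0*f(P)$ equals $q_0*\{1,y,y^3\}$ if $A$ is positive, and $q_0*\{1,y^2,y^3\}$ if it is negative. These two sets differ, so $A$ is negative exactly when $y$ is reversed. This proves (i) and (ii) in the present case.

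\step{Case 2} \emph{Any other orbit.} The first paragraph gives (i), unless $p_1$ lies on a cycle of length $\ell\ge2$ that does not contain $p_0$. Then $y$ is not exceptional. Nor is it reversed, for otherwise $P=[y]^{\ell+1}\setminus y$ would satisfy $|pP|=\ell+1$ and $|q_0*f(P)|=\ell$. From $p_\ell[y^\ell]\subseteq p_0[y^\ell]$ we get $q_\ell=q_0*y^\ell$. By the case of a cycle, $q_1=q_\ell*y=q_0*y$.

\smallskip
The first half of (iii) follows from (i). In the second half, the orbit of $\phi_A(q)$ is infinite or a cycle of length at least $3$, so $y$ turns $q$. By (ii), $\phi_{A[y]}(qy)=\phi_A(q)=\phi_{A[y]}(p)$, whence $qy=p$.
\end{proof}

\section{The pullback on cycles}\label{sec:cycles}

Stable classes give no information on finite orbits, which we treat separately.

\begin{proposition}\label{prop:cycle}
Let $C$ be an $x$-cycle of $H$ of length $\ell\ge2$, and assume that $C\cap\gen x=\emptyset$ or that $x$ is not exceptional. For all $u\in C$, we have $x*(xu)=u$ if $x$ is reversed, and $x*u=xu$ if it is not.
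\end{proposition}

\begin{proof}
By Lemmas \ref{lem:cyclic} and \ref{lem:powers}, we may assume that $C$ is disjoint from $E=\gen x$ and that $\ell\ge3$. If $x$ is torsion, we replace it with a large power whose exponent is $1$ modulo $\ell$, so that $x$ generates a group. Let $\xi$ be the permutation $v\mapsto x*v$ of $C$ if $x$ is not reversed, and its inverse otherwise. We must show that $\xi v=xv$. Put
\[
\begin{array}{lllll}
P_+=\{1,x,x^\ell\},&P_-=\{1,x^{\ell-1},x^\ell\},&P_0=[x]^\ell,&S=[x]^{\ell-2}&\text{if $E$ is infinite},\\[2pt]
P_+=[x]\gen{x^\ell},&P_-=[x^{\ell-1}]\gen{x^\ell},&P_0=E,&S=[x]^{\ell-2}\gen{x^\ell}&\text{if $E$ is finite}.
\end{array}
\]
Then $SP_\pm=SP_0$ and $P_+P_0=P_-P_0$. Also, $f$ fixes $S$ and $P_0$, and $f(P_\pm)*v=\{v,\xi^{\pm1}v\}$ for $v\in C$.

Let $P\in\{P_+,P_-,P_0\}$ and $v\in C$. For $k\equiv1\bmod\ell$, we have
\begin{equation}\label{eq:sparse}
[x^k]^\ell(P\cup v)=[x^k]^\ell P[v].
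\end{equation}
Hence $f(P\cup v)=P'\cup Y$ with $P'\subseteq E$ and $\emptyset\ne Y\subseteq C$. We claim that $S*P'=SP_0$. If $E$ is infinite, a large $k$ in Eq.~\eqref{eq:sparse} forces $P'=f(P)$. If $E$ is finite, $S(P\cup v)=E\cup Sv$ has both $S$ and $P_-$ as left factors, so its image contains $S\cup P_-=E$.

Since $S(P\cup v)\ne SP_0[v]$, it follows that $S*Y\ne C$. So $Y$ consists of a single element $\psi(v)$, which does not depend on $P$. The identity $P_+(P_0\cup v)=P_-(P_0\cup xv)$ now yields $\psi(xv)=\xi\psi(v)$.

It is thus enough to prove that $\psi(u)=u$ for each $u\in C$. Put $v=\psi(u)$ and $F=\gen u$. Note that $v=u$ will follow if $v\in f(P_\pm)*u$ for both signs.

\step{Case 1} \emph{$u$ has infinite order.} An element $x^iu^a$ determines $a$, which we call its height. Indeed, an equality $x^iu^a=x^ju^b$ with $a<b$ would give $u^{b+1}=x^ku^{a+1}$ for some $k$, and then $u^{a+1+\ell(b-a)}=u^{a+1}$. For $P\in\PP E$ and $t\in C$, let $T=\{s\in Pu:su^m=tu^m\}$. Comparing heights, we find that the equation $B[u]^m=(P\cup t)[u]^m$ has $2^{|T|}-1$ solutions if $t\in Pu$, and $2^{|T|}$ solutions otherwise. The same holds in $K$.

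Let $A$ be the preimage of $f(P_\pm)\cup v$. Then $SA=S(P_0\cup u)$, so $A=P\cup u$ for some $P\subseteq E$. Consider the dual stable classes defined by right multiplication by $u$. We have $|\ov{A[u]}|<2|\bar A|$, and by Proposition \ref{prop:transport} the same holds for $f(A)$. In view of the heights, this means that the set $T$ attached to $f(A)$ is non-empty for large $m$. The number of solutions is odd for $A$, hence for $f(A)$. So $v\in f(P_\pm)*u$.

\step{Case 2} \emph{$u$ is torsion, and $CF$ or $C*F$ meets $E$.} By symmetry, assume the former. Then $x$ is torsion, and a positive power of $u$ lies in the group generated by $x$. The identity of this group is thus a power of $u$ that fixes $u$. So $x$ and $u$ lie in a common subgroup, and Lemma \ref{lem:group} gives the proposition for $C$.

\smallskip
From now on, $u$ is torsion and neither $CF$ nor $C*F$ meets $E$. The identity $(P_\pm\cup u)F=P_\pm F$ shows that $f(P_\pm\cup u)=f(P_\pm)\cup v$, and that $v=p*u^{*j}$ for some $p\in f(P_\pm)$ and $j\ge1$.

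\step{Case 3} \emph{$F\cap C=\{u\}$.} The element $u^{*j}$ lies on the same $x$-cycle as $v$, so it equals $u$, and we are done.

\smallskip
In the remaining cases, $u^a=x^ku\ne u$ for some $a\ge2$ and $k$, so that $u^{1+\ell(a-1)}=u$; and likewise in $K$. By Lemma \ref{lem:powers}, $u$ generates the same group $U$ in both monoids. Let $n\ge2$ be its order and $e$ its identity.

\step{Case 4} \emph{$C\not\subseteq U$.} Then $P_\pm U$ consists of two disjoint right $U$-orbits of size $n$, and so does $f(P_\pm)*U$. Since $(P_\pm\cup u)[e]\ne P_\pm[e]$, we have $j\not\equiv0\bmod n$. Suppose that $j\not\equiv1\bmod n$, so that $n\ge3$. The equation $B[u]^{n-2}=(P_\pm\cup u)[u]^{n-2}$ has a unique solution, because the right-hand side meets the two orbits in $U\setminus e$ and in a set of size $n-2$. In $K$, the right-hand side contains the whole orbit $v*U$, so there are several solutions. Hence $j\equiv1\bmod n$.

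\step{Case 5} \emph{$C\subseteq U$.} Then $x$ acts on $U$ as multiplication by $g=xe\in U$, and $\xi$ acts as multiplication by $h=(x*e)^{\pm1}\in U$. Replace $C$ by the cycle $Ee$, which also has length $\ell$. Case 3 gives $\psi(e)=e$, so $\psi(g)=h$. From $(P_+\cup g)[g]=P_+[g]$ we get $h\in f(P_+)*g=\{g,hg\}$. Thus $h=g$, which is what we needed.
\end{proof}

\section{Reversed elements and their properties}\label{sec:reversed}

We now show that the reversed elements organize themselves into blocks. Unless otherwise stated, $r$ is reversed, the notions of Sect.~\ref{sec:stable} refer to $x=r$, and $L=L_r$. We write $\phi$ for $\phi_A$ with $A$ large. An element $u$ is a \evid{tail} (of $r$) if $r^2u=ru\ne u$.

\begin{lemma}\label{lem:shape}
\begin{enumerate}
\item A non-free element is a tail or lies on an $r$-cycle. The tails are the same in $H$ and $K$.
\item If $v$ is free and $v\sim ru$, then $v=ru\ne1$. In particular, $u\sim1$ implies $ru=r$, and $rL\subseteq L$.
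\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $O=\gen ru$ be finite and not a cycle. For large $m$, the solutions of $[r]^mB=[r]^m[u]$ are the $2^{|O|-1}\ge2$ sets between $[u]$ and $1\cup O$. In $K$, the element $u$ is null, and there would be only one solution if $u\sim1$ or $r*u=u$. By Lemma \ref{lem:cyclic}(iii), $O'=\gen r*u$ is then finite and not a cycle, and $|O'|=|O|$.

For $P\subseteq\gen r$, the product $PB$ is the same for all solutions if and only if $Pu=O$. So $Pu=O$ is equivalent to $f(P)*u=O'$. With $P=[r]^m\setminus r$, this shows that $ru$ lies on a cycle, of length $\ell=|O|-1$; and the same holds in $K$. If $\ell\ge2$, then $P=[r]^{\ell+1}\setminus r$ violates the equivalence.

(ii) Fix $A\in\PP H$ and $k\ge1$. Take $n$ large, then $m$ large, and put $B=[r]^nA$. Two free elements $u,v\in B$ are in the same component if $r^iu=r^jv$ for some $i,j$. Each component has a unique top, namely the element that $r$ moves out of $B$. Let $t$ and $t'$ be the numbers of components of $B$ and $f(B)$, and call the free elements of $B\setminus rB$ sources. The free parts of the solutions $D$ of $[r]^mD=[r]^mB$ are exactly the sets of free elements of $B$ that contain $1$, the sources, and the tops.

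For $J\subseteq\llb1,k\rrb$, let $S_J=\{r^i:i\in\llb0,m\rrb\setminus J\}$, and let $\pi_J$ be the number of sets $I+(\mathbb N\setminus J)$ with $0\in I\subseteq\mathbb N$. By (i), the non-free parts of $S_JD$ and of its image do not depend on $D$. The gaps of $f(S_J)$ are at its upper end. So $f(S_J)*f(D)$ can differ from $[r]^m*f(B)$ only in the $k$ places below the end of each component, and these depend only on the $k$ places below the corresponding top. Consequently,
\begin{equation}\label{eq:patterns}
\text{the number of distinct sets }S_JD\text{ is }\pi_J^{t'}.
\end{equation}

Take $J=\{1\}$. Then $\pi_J=2$, and the number of sets $S_JD$ is $2^d$, where $d$ counts the free elements of $rB\setminus r^2\gen rB$ other than $1$. So $d=t'\ge1$. If $ru=1$, then $A=[u]$ gives $d=0$; hence $r$ has no right inverse. It follows that every component contributes to $d$, so $t'=d\ge t$. By symmetry, $d=t=t'$. The non-sources of each component therefore form a single path, which we number $1,2,\dots$

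Now let $v$ be free with $v\sim ru\ne v$, and take $A=\{1,u,v\}$. If $ru$ has number $h$, then $v$ is a source and $rv$ has number $h+1$. Let $k=h+1$ and $J=\llb2,k\rrb$. On each path, $S_JD$ is the union of a fixed set and the positions in $I+(\mathbb N\setminus J)$, where $I$ consists of $0$ and the positions occupied by $D$. This leaves at most $\pi_J$ possibilities. On the path of $ru$ there are fewer, as the fixed set contains $k$ and so it does not matter whether $k\in I$. This contradicts Eq.~\eqref{eq:patterns}.
\end{proof}

\begin{lemma}\label{lem:central}
Let $y\in L$. Then $ry=yr$, and $y=rt$ or $r=yt$ for some $t\in L\cup1$. In particular, $L$ coincides with its dual.
\end{lemma}

\begin{proof}
Let $o=\phi_A(\bar1)$ and $q_k=\phi_{A[r]^k}(\bar y)\in q_0*\gen r$. By Lemma \ref{lem:local}, $\phi_{A[r]^k}(\bar1)=o*r^k$. So $q_k=o*r^k*y$ if $y$ does not turn $\bar1$, and $q_k*y=o*r^k$ if it does; in the latter case $q_0$ is generic, since $\phi_{A[y]}(\bar y)=o$. Either way, the $q_k$ are pairwise distinct. Hence $r$ turns $\bar y$, and $q_1=q_0*r$. Therefore $o*r*y=o*y*r$ or $q_0*r*y=q_0*y*r$. By Eq.~\eqref{eq:generic} and Lemma \ref{lem:shape}(ii), $y*r=r*y$. By symmetry, $yr=ry$.

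As a consequence,
\begin{equation}\label{eq:noinverse}
\phi(\ov{r^k})*t\ne\phi(\ov{r^l}),\qquad\text{for } k<l\text{ and all }t\in K.
\end{equation}
Otherwise, $t$ would be in $L$, while $t*r^{l-k}=r^{l-k}*t$ would be null.

Now let $y\ne r$ and $T=\{1,r,y\}$. We have $\phi_{AT}(\bar T)=o*f(T)$, and $o\ne\phi_{AT}(\bar1)$ by Eq.~\eqref{eq:noinverse}. So one of $\phi_{AT}(\bar r)$ and $\phi_{AT}(\bar y)$ is $o$, and the other is $o*t$ with $t\in f(T)\cap L$. Lemma \ref{lem:local}(iii) gives $y\sim rt$ or $r\sim yt$, and Lemma \ref{lem:shape}(ii) turns these relations into equalities.
\end{proof}

\begin{lemma}\label{lem:cancel}
Let $y\in L$ and $y'\in H$. Then $yy'\not\sim1$, and $y'\sim y$ only if $y'=y$.
\end{lemma}

\begin{proof}
Suppose that $yy'\sim1$ or $y'\sim y\ne y'$. By Lemma \ref{lem:shape}(ii), $y\notin rH$, so the dual of Lemma \ref{lem:central} gives $r=uy$ with $u\in L\cup1$. If $yy'\sim1$, then $ryy'=r$, whence $r^2y'=ur$ and $r^2y'y=r^2$. It follows that $y'\in L$ and $ry'y=r$. In the other case, $y'\in L$ and $ry'=ry$.

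Assume first that $y'=y$, so that $ry^2=r$. Then $A[r]=A[ry]$ whenever $A$ has $[y]$ as a right factor. With $o=\phi_A(\bar1)$, we get $o*r=\phi_{A[r]}(\bar1)\in o*[ry]$. Thus $ry\sim r$ in $K$, and so $ry=r$, contrary to $y\in L$.

Assume now that $y'\ne y$. Put $w=r^2$, $z=wy$, and $T=\{1,w,z\}$. If $a$ and $b$ commute, then
\begin{equation}\label{eq:hexagon}
\{1,a,ab\}\{1,b,ab\}=[a][b][ab].
\end{equation}
Since $z=wy'$ or $w=zy'$, this shows that
\begin{equation}\label{eq:twohex}
f(T)\subseteq([w]*[y]*[z])\cap([w]*[y']*[z]).
\end{equation}
Let $p=\phi_{AT}(\bar w)$ and $q=\phi_{AT}(\bar z)$. They are distinct, and both are generic, as $uz=r^3$. Say that $t$ joins them if $p*t=q$ or $q*t=p$; such a $t$ lies in $L$. By Lemma \ref{lem:local}, $y$ and $y'$ join them. So does some $t_0\in f(T)$, as in the previous proof.

No joining element $t$ is in $r*K$. Indeed, let $t'\ne t$ be another one. If $t$ and $t'$ go in the same direction, then $t'\sim t$ in $K$, against Lemma \ref{lem:shape}(ii). If they go in opposite directions, then $p*r*t''=p$ for some $t''$, against Eq.~\eqref{eq:noinverse}.

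On the other hand, $z\in r*K$. To see this, note that $\phi_{AT}(\bar1)=p*w$. By Lemma \ref{lem:local}, either $p*w*z=q$, which has just been excluded, or $q*z=p*w$. If $q*y=p$, then $z=w*y$. If $p*y=q$, then $y*z=w$; since $r=u'*y$ for some $u'\in L\cup1$, we get $r*z=r^2*u'$ and so $z=r*u'$.

Thus $[w]*[y]*[z]\subseteq[y]\cup r*K$, and likewise for $y'$. By Eq.~\eqref{eq:twohex}, $y=t_0=y'$, a contradiction.
\end{proof}

Let $V_r$ be the set of all $y\in L\cup1$ such that $y\notin r^k(L\cup1)$ for some $k$.

\begin{proposition}\label{prop:valuation}
\begin{enumerate}
\item $V_r$ satisfies (B1), with $\iota(v)=v^{-1}$ if $v$ is reversed and $\iota(v)=v$ otherwise. Its reversed elements form a semigroup that generates its group $G_r$.
\item A proper product that lies in $V_r$ has both factors in $V_r$.
\item If $P$ and $f(P)$ are contained in $V_r$, then $\iota(f(P))=m^{-1}P$, where $m$ is the unique element of $P$ with $m^{-1}P\subseteq\iota(V_r)$.
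\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $y\in V_r$. By Lemma \ref{lem:central} and its dual, applied to a power of $r$, we have $yu=r^k=u'y$ with $u,u'\in L\cup1$. Then $r^ku=r^ku'$, so $u=u'$. Conversely, an element of $L\cup1$ that is a left or right factor of a power of $r$ lies in $V_r$, by Lemma \ref{lem:shape}(ii) and its dual. Together with Lemma \ref{lem:cancel}, this shows that $V_r$ is a monoid without non-trivial units, in which $r$ is central and cancellative. Inverting $r$, we obtain a group $G_r$. By Lemma \ref{lem:central}, $G_r=V_r\cup V_r^{-1}$, and so $G_r$ is torsion-free.

By Lemma \ref{lem:local}, for $a,b,y\in V_r$ we have
\begin{equation}\label{eq:iota}
\phi(\bar a)*y=\phi(\bar b)\quad\text{if and only if}\quad b=a\,\iota(y).
\end{equation}
Given $y_1,y_2\in V_r\setminus1$, let $a$ be a large power of $r$, and put $b=a\,\iota(y_1)\iota(y_2)\ne a$ and $y=y_1*y_2$. Then $\phi(\bar a)*y=\phi(\bar b)$. So $y\in L$, and $b=ay$ or $a=by$. Hence $y\in V_r$, and $\iota(y)=\iota(y_1)\iota(y_2)$. Thus $\iota$ is a homomorphism, and it is clearly injective.

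It follows that the reversed elements of $V_r$ are closed under multiplication, and so are the others. In a factorization $yu=r^k$ with $k\ge1$, one factor is therefore reversed, and the reversed elements generate $G_r$. Each such element $s$ is central by Lemma \ref{lem:central}, because $V_r\setminus1\subseteq L_s$. So $G_r$ is abelian.

(ii) Let $ab\in V_r$ be proper. Then $a$ is a left factor of a power of $r$, and is thus free. If $a\sim1$, then $b\sim ab$ and so $b=ab$. Hence $a\in L$, and $a\in V_r$. Dually, $b\in V_r$.

(iii) We have $\phi_{AP}(\bar P)=\phi_A(\bar1)*f(P)$. Choose $m\in P$ with $\phi_{AP}(\bar m)=\phi_A(\bar1)$, and apply Eq.~\eqref{eq:iota}.
\end{proof}

\begin{lemma}\label{lem:tail}
Let $r$ and $s$ be reversed, with $r\in V_s$. If $y$ is a tail of $r$, then $V_sy=\{y,ry\}$ and $V_s$ fixes $ry$.
\end{lemma}

\begin{proof}
First, $y$ is a tail of every reversed $t\in rV_s$. Indeed, $try=ty$. If $y$ is on a $t$-cycle or in $L_t$, this gives $ry=y$; and if $ty=t$, it gives $tr=t$.

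Let $v\in V_s\setminus1$. By Proposition \ref{prop:valuation}(i), there is $u$ such that $u_k=uv^k$ and $ur^k$ are reversed elements of $rV_s$ for $|k|\le2$. In both monoids, $y$ is a tail of each $u_k$, and we have $u_0^2=u_1u_{-1}$ and $u_1^2=u_0u_2$. Hence $u_0y$ and $u_1y$ are both fixed by $u_0$ and $u_1$. They are therefore equal to the same element $c$, which is fixed by $v$. Likewise, $u_0*y=u_1*y=c'$ is fixed in $K$ by $u_0$, $u_1$, and $v$.

Let $T=\{1,v,u_1\}$. By Eq.~\eqref{eq:hexagon} and Proposition \ref{prop:valuation}(iii), $f(T)=\{1,u_0,u_1\}$. If $\gen vy$ were infinite, then $T[y]$ would have five stable classes with respect to $v$, and $f(T)*[y]=f(T)\cup\{y,c'\}$ at most four. So $\gen vy$ is finite. For large $k$, every set between $[y]$ and $1\cup\gen vy\cup c$ then solves $T^kB=T^k[y]$. The corresponding equation in $K$ has only the solutions $[y]$ and $[y]\cup c'$. Hence $vy\in\{y,c\}$. The same argument with $r$ in place of $v$ gives $c=ry$.
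\end{proof}

\begin{lemma}\label{lem:nested}
If $r$ and $s$ are reversed and $V_r\cap V_s\ne\{1\}$, then one of $V_r$ and $V_s$ contains the other.
\end{lemma}

\begin{proof}
Let $1\ne v\in V_r\cap V_s$. If $s$ were a tail of $r$, then Lemma \ref{lem:tail} would give $v^2s=vs$, which is impossible in $V_s$. Since $v$ divides powers of both $r$ and $s$, Lemma \ref{lem:cancel} and its dual rule out $rs=r$ and $r^\ell s=s$ with $\ell\ge1$. So $s\in L_r$, and likewise $r\in L_s$. By Lemma \ref{lem:central}, we may assume that $s\in V_r$. Every element of $V_s\setminus1$ is a factor in a proper product equal to a power of $s$, so $V_s\subseteq V_r$ by Proposition \ref{prop:valuation}(ii).
\end{proof}

Two reversed elements of the same $V_s$ are comparable under divisibility, so their monoids meet non-trivially. The monoids $V_r$ thus fall into chains, whose unions intersect pairwise in $\{1\}$. We call these unions the \evid{cones} of $f$. Each cone $V$ inherits the properties in Proposition \ref{prop:valuation}. In $K$, too, any finitely many elements of $V$ divide a reversed element of $V$, so $V$ is contained in a cone of $f^{-1}$. By symmetry, $f$ and $f^{-1}$ have the same cones.

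\begin{proposition}\label{prop:block}
If $V$ is a cone and $M=\{y\notin V:|Vy\setminus V|\ge3\}$, then $(V,M)$ is a block.
\end{proposition}

\begin{proof}
Let $G$ be the group of $V$ and $R$ the set of its reversed elements. Take $y\notin V$. If $y$ is a tail of some $r\in R$, then $|Vy|=2$. Suppose that $ry=r$ for some $r\in R$. Given $v\in V\setminus1$, pick $s\in R\cap rV$ with $v\in V_s$. Then $svy=sv$, so $vy=v$ by Lemma \ref{lem:cancel}. Let $\Omega$ be the set of the remaining $y\notin V$: for each $r\in R$, they lie in $L_r$ or on an $r$-cycle. Note that $\Omega$ contains $L_r\setminus V$ and all $r$-cycles of length at least $2$.

\step{Step 1} \emph{The left action of $V$ on $\Omega$ extends to an action $\bullet$ of $G$.} It suffices to check that each $r\in R$ permutes $\Omega$. Let $y\in\Omega$. If $y\in L_r$, then $ry\in L_r\setminus V$, and $y=ry_1$ for a unique $y_1\in L_r\setminus V$, by Lemmas \ref{lem:central} and \ref{lem:cancel} and Proposition \ref{prop:valuation}(ii). Otherwise, $y$ lies on an $r$-cycle, which is contained in $\Omega$. In particular, $M$ is the union of the orbits of size at least $3$.

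\step{Step 2} \emph{If $y\in M$ and $v\in V$, then $v*y=\iota(v)\bullet y$.} Let $r\in R$. An element $s$ that turns $\bar1$ or $\bar r$ lies in $V$. Indeed, its orbit is not a cycle by Lemma \ref{lem:cancel}, so $s\in L_r$ and $r\in L_s$, and $V_r$ meets $V_s$ non-trivially by Lemma \ref{lem:central}. Hence, if $y=ry_1$ with $y_1\in L_r\setminus V$, then
\[
\phi(\bar r)*y_1=\phi(\bar y)=\phi(\bar1)*y=\phi(\bar r)*r*y,
\]
and so $r*y=y_1$. Together with Proposition \ref{prop:cycle}, this gives $r*y=r^{-1}\bullet y$ whenever $y\in\Omega$ and $ry\ne y$. By symmetry, the same formula holds when $y\in M$ and $ry=y$. Since $R$ generates $G$, the claim follows, and $M$ is the same set for $H$ and $K$.

\step{Step 3} \emph{If $y\in M$ lies in no $L_s$ with $s\in R$, then $y$ commutes with each $r\in R$ such that $ry\ne y$.} Choose $s\in R$ so that the finite orbit $O=\gen r\gen sy$ has size $\ell\ge3$. Let $\Gamma$ be the abelian group of permutations of $O$ induced by $r$ and $s$, and let $\gamma\in\Gamma$ differ from the permutations induced by $1$ and $r$. For $i\in\{\ell,\ell+1\}$, let $S_i$ consist of the elements of $[r]^i[s]^\ell$ that do not act as $\gamma$. For $N$ large and $j\in\{N,N+1\}$, put $P_j=[r]^j[s]^N$. As $S_i$ contains $[r^i][s^\ell]$, we have
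\[
S_\ell(P_{N+1}\cup y)=S_{\ell+1}(P_N\cup y)=Q\cup(O\setminus\gamma y),\qquad\text{where } Q=[r]^{N+\ell+1}[s]^{N+\ell}.
\]
Multiplying by $[r^k]^\ell[s^k]^\ell$ as in Eq.~\eqref{eq:sparse}, we find that $f(P_j\cup y)=P_j\cup Y_j$ with $\emptyset\ne Y_j\subseteq O$. By Proposition \ref{prop:valuation}(iii) and Step 2, the sets $f(S_\ell)$ and $f(S_{\ell+1})$ act on $O$ as $\Gamma\setminus\gamma$ and $\Gamma\setminus r^{-1}\gamma$. The displayed set is not $Q[y]$, so each $Y_j$ is a singleton, and
\begin{equation}\label{eq:anchor}
f(P_j\cup y)=P_j\cup y_j,\qquad\text{with } y_{N+1}=r*y_N.
\end{equation}
If $y$ lies on a right $r$-cycle of length at least $3$, then dually $y_{N+1}=y_N*r$. Multiplying on the left by $V$, we obtain $r*y=y*r$. Otherwise, in each monoid, $yr=r$ or $|y\gen r|\le2$. Then $(P_{N+1}\cup y)[r]=(P_N\cup y)[r]^2$, so $r*y_N\in y_N*[r]^2$ and hence $r*y\in y*[r]^2$. As $r*y\notin V\cup y$, again $r*y=y*r$. By symmetry, $ry=yr$.

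\step{Step 4} \emph{Every $y\in M$ commutes with every $v\in V$.} If $y\in L_r$ for some $r\in R$, we can choose $t\in R$ with $tv\in R$ and $y\in L_t\cap L_{tv}$, by including a large power of $r$ in $t$. Otherwise, $R$ is transitive on the orbit of $y$, and we can choose $t\in R$ with $tv\in R$ so that both $t$ and $tv$ move $y$. By Lemma \ref{lem:central} or Step 3, $t(yv)=ytv=t(vy)$. In the first case $vy\in L_t$, and in the second both $yv$ and $vy$ lie on $t$-cycles. So $yv=vy$.

\smallskip
By symmetry and duality, (B2) and (B3) follow.
\end{proof}

\section{The remaining products}\label{sec:remaining}

\begin{proposition}\label{prop:weak}
Let $x,y\in H$. Assume that, if $x$ is reversed, then $xy=x$ or $|\gen xy|\le2$; and that, if $y$ is reversed, then $xy=y$ or $|x\gen y|\le2$. Then the operations agree weakly at $(x,y)$.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:cyclic} and \ref{lem:shape}, the hypothesis also holds in $K$. Suppose that the conclusion fails, so that $x,y\ne1$. Put $z=xy$, $w=x*y$, $E=\gen x$, and $F=\gen y$.

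\step{Step 1} \emph{If $x$ has infinite order, then $\ov{[z]}=\ov{[w]}$ in both monoids.} If $y$ is free in neither monoid, then $z$ and $w$ are null. Suppose that $y$ is free in $H$ only, so that $y\sim1$ there, and let $m$ be large. The equation $[x]^mB=[x]^m[y]$ has a unique solution, which forces $x*y=y$. Then $[x]^mB=[x]^{m+1}[y]$ has a unique solution in $K$, while it is solved in $H$ by $\{1,y,x\}$ and $\{1,y,xy\}$. So $z=x$ and $w=y$, contrary to our assumption.

By symmetry, we are left with $y$ free in both monoids. Then $x$ is not reversed (or else $z=x=w$), and $y$ does not turn $\bar x$. Nor is $z$ reversed. Otherwise, $z$ would be a proper product, so $x,y\in V_z$ and $y$ would be reversed, against the hypothesis. Put $o=\phi_A(\bar1)$ with $A$ large. We have $\phi_A(\ov{[z]})=o*[w]$, by two applications of Lemma \ref{lem:local}(i) if $y$ is not null, and by Eq.~\eqref{eq:generic} if it is. Also, $\phi_A(\ov{[z]})=o*[z]$. Now use Eq.~\eqref{eq:generic} and symmetry.

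\step{Step 2} Let $E'$ be $E$ or $E_2=\{1,x^2,x^3,\dots\}$, let $F'$ be $F$ or $F_2=\{1,y^2,y^3,\dots\}$, and let $\{u,v\}=\{z,w\}$. We claim that
\begin{equation}\label{eq:exchange}
\text{if }u\in E'[v]F'\text{ and }v\in E'*[u]*F',\text{ then }v\in E'[u]F'.
\end{equation}
Let $P=E'$ if this is finite, and otherwise let $P$ be $[x]^n$ or $[x^2]^n[x^3]^n$, respectively. Define $Q$ from $F'$ in the same way. Both sets are fixed by $f$. By Step 1, either $Eu$ is finite or $x^iu\in x^i[v]$ for all large $i$; and dually for $uF$. So $PuQ$ is contained in the union of $P[v]Q$ and a finite subset of $E'uF'$ that does not depend on $n$. Hence $PuQ\subseteq P[v]Q$ for large $n$. The same applies in $K$, and Lemma \ref{lem:compare} proves the claim.

In particular, $w\in EF$ and $z\in E*F$.

\step{Step 3} \emph{Neither $z$ nor $w$ is in $E\cup F$.} Otherwise, one of $EF$ and $E*F$ equals $E\cup F$, and so both $z$ and $w$ are in $E\cup F$. By symmetry and duality, we may assume that $z=x^k$ is a proper product, with $2\le k<|E|$. We have $y\notin E$: this follows from Lemma \ref{lem:powers}, and is trivial if $|E|=3$.

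Let $E$ be infinite, so that $w\sim x^k$ in $K$. For $n$ large and $m$ larger, the solutions of $[x]^mB=[x]^{m+n}[y]$ are the subsets of $[x]^{n+k-1}\cup y$ that contain $1$, $y$, and $x^{n+k-1}$. In $K$, every subset of $[x]^{n+k-1}\cup\{y,w\}$ that contains these three elements is a solution. So $w\in E\cup y$, and then $w=x^k$.

Let $E$ be finite. Counting the solutions of $EB=E[y]$ in the same way, we get $w\in E\cup y$. Here $w\ne1$, since $y\notin E$. Observe that
\begin{equation}\label{eq:hole}
(E\setminus z)[y]=E[y].
\end{equation}
If $w\in\{x,y\}$, then $P*[y]=P\cup y$ for all $P\in\PP E$, which contradicts Eq.~\eqref{eq:hole}. Thus $w=x^l$ with $2\le l<|E|$, and by symmetry we may assume that $k<l$. If $z$ is not on the cycle $C$ of $E$, then $E\setminus z=[x]\{1,x^{k+1},x^{k+2},\dots\}$ is fixed by $f$. Eq.~\eqref{eq:hole} then gives $z\in E*w$, which is false. So $z,w\in C$, and right multiplication by $y$ permutes $C$ in both monoids. Let $e$ be the identity of $C$. The dual of Proposition \ref{prop:cycle} gives $e*y=ey$; note that $y\notin C$, and that the cycles in question have length at most $2$ if $y$ is reversed. Therefore $z=xey=w$.

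\step{Step 4} Write $w=x^iy^j$ with $i,j\ge1$. Let $\lambda$ and $\rho$ be the commuting maps $t\mapsto xt$ and $t\mapsto ty$ on $Z=EzF$. Suppose that $i\ge2$. Then $w\in E_2F$, while $z\in(E*F)\setminus x\subseteq E_2*[w]*F$. By Eq.~\eqref{eq:exchange}, $z\in E_2F$. So $z\in\lambda Z$, and $\lambda$ is a bijection of $Z$. Dually, $\rho$ is a bijection if $j\ge2$. In any case, $w$ is the image of $z$ under a bijection commuting with $\lambda$ and $\rho$. If $i\ge2$ and $Ez$ is infinite, then $z$ and $w$ are both free, and Step 1 gives $z=w$. So $z$ lies on a $\lambda$-cycle if $i\ge2$, and on a $\rho$-cycle if $j\ge2$.

Let $\alpha$ be the length of the $\lambda$-cycle of $z$, with $\alpha=1$ if there is none, and define $\beta$ from $\rho$ in the same way. We have shown that $w$ belongs to $T=\{\lambda^a\rho^bz:0\le a<\alpha,\ 0\le b<\beta\}$. This proves the proposition for all pairs with $\alpha=\beta=1$.

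By duality, assume that $\alpha\ge2$. The $x$-cycle of $z$ is disjoint from $E$, so $x$ is not exceptional; and $\alpha=2$ if $x$ is reversed. By Proposition \ref{prop:cycle}, $x$ acts on $T$ in the same way in both monoids. So does $y$ if $\beta\ge2$. Put $x_1=x^\alpha$ and $y_1=y^\beta$. Then
\[
x_1y_1=\lambda^{\alpha-1}\rho^{\beta-1}z\quad\text{and}\quad x_1*y_1=\lambda^{\alpha-1}\rho^{\beta-1}w
\]
are distinct elements of $T$. The pair $(x_1,y_1)$ satisfies the hypothesis and falls under the case already proved, so both products lie in $\{1,x_1,y_1\}$. Hence $T$ contains $1$ or $y_1$. But $x_1$ fixes $T$ pointwise in both monoids, so either possibility gives $x_1y_1=y_1=x_1*y_1$, a contradiction.
\end{proof}

\section{Main result}

We are now ready to prove the theorem announced in the introduction.

\begin{theorem}\label{thm:main}
Let $H$ and $K$ be arbitrary monoids.
\begin{enumerate}
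\item The pullback of every isomorphism $\PP H\to\PP K$ is a twist.
\item Every tame twist $H\to K$ is the pullback of an isomorphism $\PP H\to\PP K$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Take the blocks provided by Proposition \ref{prop:block}. Every reversed element lies in a cone. So, by (B3), Proposition \ref{prop:weak} applies to each pair at which Definition \ref{def:twist} requires weak agreement.

(ii) Let $(V_i,M_i)$ be the blocks, with groups $G_i$ and maps $\iota_i$, and put $B_i=V_i\cup M_i$. The hypothesis is symmetric in $H$ and $K$. By tameness, each $y\notin B_i$ is of one of two kinds:
\begin{equation}\label{eq:tame}
vy=v\text{ for all }v\in V_i\setminus1,\qquad\text{or}\qquad v^2y=vy\text{ for all }v\in V_i.
\end{equation}
In particular, $V_iy$ does not meet $M_i$. The dual statements also hold.

We first check that $B_i\cap B_j=\{1\}$ for $i\ne j$. Any $y\in M_i$ is a proper product with a factor in $V_i$, so $y\notin V_j$. Suppose that $y\in M_i\cap M_j$, and let $r\in V_i$ and $s\in V_j$ both move $y$. Then $y\in Hr\cap sH$. By Eq.~\eqref{eq:tame}, $rs=r$ or $r^2s=rs$, so $ys=y$ or $r^2y=ry$, which is absurd.

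For $X\in\PP H$, let $m_i(X)$ be the unique $m\in X\cap V_i$ with $m^{-1}(X\cap V_i)\subseteq\iota_i(V_i)$. Let $\tau_X$ be the permutation of $H_0=H\setminus\bigcup_iV_i$ that acts as $m_i(X)^{-1}$ on each $M_i$ and fixes everything else. Define
\[
f(X)=\tau_X(X\cap H_0)\cup\bigcup_i\iota_i^{-1}\bigl(m_i(X)^{-1}(X\cap V_i)\bigr).
\]
This map fixes every $[x]$, and its inverse is given by the same construction for $K$. By (B3), $XY\cap V_i=(X\cap V_i)(Y\cap V_i)$. Hence $m_i(XY)=m_i(X)m_i(Y)$, and $f(XY)$ agrees with $f(X)*f(Y)$ on each $V_i$. By symmetry, it remains to show that
\[
\tau_{XY}(c)\in f(X)*f(Y),\qquad\text{whenever }c=ab\in H_0,\ a\in X,\ b\in Y.
\]
This follows from (B2) if one factor is in some $V_i$ and the other is in $M_i$. It is then clear when $c\in X\cup Y$. So assume that the product is proper.

If $c\in M_j$, then $a,b\in B_j$. Indeed, suppose that $a\notin B_j$, and let $v\in V_j$ move $c$. Then $v^2a\ne va$, so $va=v$ and $vb=vc\in M_j$. This gives $b\in M_j$ and $b=c$. The argument for $b$ is dual.

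\step{Case 1} \emph{$a,b\in M_i$.} The product $(\gamma\bullet a)(\delta\bullet b)$ depends only on $\gamma\delta$; call it $c_{\gamma\delta}$. We have $vc_\gamma=c_{v\gamma}$ for $v\in V_i$. If some $c_\gamma$ is in $M_i$, then all are, and $c_\gamma=\gamma\bullet c$. Otherwise, since each $c_\gamma$ is a $V_i$-multiple of $c$ or vice versa, (B3) and Eq.~\eqref{eq:tame} give $v^2c_\gamma=vc_\gamma$ for all $v$ and $\gamma$, so that $c_\gamma=c$. Either way, $\tau_{XY}(c)=a'b'$ with $a'=\tau_X(a)$ and $b'=\tau_Y(b)$. By weak agreement, $a'b'\in[a']*[b']\subseteq f(X)*f(Y)$.

\step{Case 2} \emph{$a$ and $b$ do not lie in a common $B_i$.} Then $c$ lies in no $B_i$. We claim that $c=a'b$ for some $a'\in f(X)$ that either equals $a$ or lies in the same $B_i$ as $a$. If $a\in M_i$, the first alternative in Eq.~\eqref{eq:tame} for $b$ would give $ab=a$. The second shows that $(\gamma\bullet a)b$ does not depend on $\gamma$, and we take $a'=\tau_X(a)$. If $a\in V_i$, then $V_ib=\{b,c\}$, and the stabilizer of $b$ in $V_i$ has the form $V_i\cap G'$ for a subgroup $G'$ of $G_i$. As $X\cap V_i$ is not contained in $G'$, neither is any of its translates. So some $a'\in f(X)\cap V_i$ moves $b$, which proves the claim.

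The product $a'b$ is again proper, and the dual argument gives $c=a'b'$ with $b'\in f(Y)$. We conclude by weak agreement at $(a',b')$.
\end{proof}

\begin{corollary}\label{cor:iff}
Suppose that every $x\in H$ of infinite order commutes with each $y$ such that $x^2y=y\ne xy$ or $yx^2=y\ne yx$. For any monoid $K$, the pullbacks of the isomorphisms $\PP H\to\PP K$ are exactly the twists $H\to K$.
\end{corollary}

\begin{proof}
We show that every twist is tame. Let $(V,M)$ be a block, and let $v^2y=y\ne vy$ with $v\in V$ and $y\notin V\cup M$. Then $V$ permutes $Vy=\{y,vy\}$. The elements that act as the transposition commute with both points. So do the others, as one sees upon multiplying by $v$. By weak agreement and (B3), the actions in $K$ are the same. We may therefore add all these orbits, and their duals, to $M$.
\end{proof}

\begin{corollary}\label{cor:finite}
Let $H$ be a monoid, and consider the monoids $K$ with $\PP K\cong\PP H$.
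\begin{enumerate}
\item If each element of $H$ is torsion or regular, they are exactly the monoids weakly isomorphic to $H$.
\item If $H$ is generated by $d$ elements, they fall into at most $2^d$ weak isomorphism classes.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) There is no block $(V,M)$. Indeed, an element $v\in V\setminus1$ has infinite order, and $vuv=v$ is impossible in each of the cases $u\in V$, $u\in M$, $vu=v$, and $|Vu|\le2$.

(ii) By (B3), a cone is generated by the generators of $H$ that it contains. A finitely generated reduced valuation monoid is cyclic, so each cone is $\gen r$ for a reversed generator $r$. By Proposition \ref{prop:block}, the set of reversed generators determines the blocks and the maps $\iota$, and hence $K$ up to weak isomorphism.
\end{proof}

We close with three examples. In the first two, $r$ has infinite order, $0$ is a zero, and all unspecified products of two elements outside $\gen r$ are $0$.

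\begin{example}
Let $H=\gen r\cup\{a_i,b_i,c_i:i\in\mathbb Z/3\mathbb Z\}\cup\{0\}$, where $r$ is central and adds $1$ to the indices, $a_ia_j=a_ib_j=c_{i+j}$, and $b_ia_j=c_{i+j+1}$. Define $K$ in the same way, except that $r$ subtracts $1$. The identity map is a tame twist, so $\PP H\cong\PP K$. A weak isomorphism would fix $r$ and preserve each of the three families. But $b_ja_i=ra_ib_j$ holds in $H$ and fails in $K$, so there is none.
\end{example}

\begin{example}\label{exa:wild}
Let $H=\gen r\cup\{a_i:i\in\mathbb Z/4\mathbb Z\}\cup\{b_j,c_j:j\in\mathbb Z/2\mathbb Z\}\cup\{0\}$, with $a_ib_j=c_{i+j}$. On the left, $r$ adds $1$ to all indices; on the right, $a_ir=a_{i+1}$, $b_jr=b_j$, and $c_jr=c_j$. Define $K$ in the same way, except that $r*a_i=a_i*r=a_{i-1}$. The identity map is a twist. Suppose that it is the pullback of an isomorphism $f$. Then $r$ is reversed by Proposition \ref{prop:cycle}. By Eq.~\eqref{eq:anchor} with $s=r$, there is a power $P$ of $[r]$ such that $f(P\cup a_0)=P\cup a_k$ with $k$ odd. Now,
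\[
(P\cup a_0)[b_0][a_0]=[c_0]P[b_0][a_0].
\]
The image of the left-hand side contains $c_1$, and that of the right-hand side does not. So this twist is not a pullback.
\end{example}

\begin{example}\label{exa:size}
Let $A=\{a_i\}$, $B=\{b_i\}$, and $C=\{c_i\}$ be indexed by $\mathbb Z/3\mathbb Z$. Make $H=\{1,0\}\cup A\cup B\cup C$ into a commutative monoid by setting $a_ia_j=a_{i+j}$ and $a_ib_j=a_ic_j=c_{i+j}$, all other products of non-identity elements being $0$. Put $W=1\cup A\cup B$ and $W'=W\cup c_0$. Let $f$ interchange $W$ with $W'$ and $W\cup0$ with $W'\cup0$, and fix all other members of $\PP H$.

Clearly, $f$ commutes with multiplication by $[0]$. Let $X,Y\in\PP H$ be different from $\{1\}$ and $[0]$. Then $WY=W'Y$, and likewise for $X$, so $f(X)f(Y)=XY$. Suppose that $XY\supseteq W$. If $X$ misses $A$, then $Y\supseteq A$ and $XY\supseteq C$; the same applies if $Y$ misses $A$. Otherwise, one of $X$ and $Y$ contains two elements of $B$, and $XY$ contains two elements of $C$. So $f$ fixes $XY$ in all cases. Thus $f$ is an automorphism of $\PP H$ that maps a set of size $7$ to a set of size $8$.
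\end{example}

What remains of Question \ref{q:main} is to decide which of the non-tame twists are pullbacks.

\end{document}
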